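\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\RP}{\mathbb{R}\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Minimal submanifolds of arbitrary codimension in $\CP^m$]{A Gap Theorem for Minimal Submanifolds of Arbitrary Codimension in Complex Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Simons' gap phenomenon holds in $\CP^m$ with no hypothesis on the codimension or on the K\"ahler angles. A complete minimal submanifold of large dimension $n$ is totally geodesic if $|h|^2+\frac12\rho\leqslant(1-\ve)n$, where $\rho\leqslant|h|^2$ measures the commutators of the shape operators. The constant $1$ is optimal. As a consequence, there is an absolute constant $c>0$ such that $|h|^2\leqslant cn$ forces total geodesy for every $n\geqslant3$. The gaps obtainable from the work of Lawson, Pipoli--Sinestrari and Lei--Xu all disappear when the codimension is large.
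\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed minimal submanifold of codimension $q$ in a Riemannian manifold, and let $h$ be its second fundamental form. The first gap problem asks how large $\max|h|^2$ must be when $M$ is not totally geodesic.

In 1968, Simons \cite{Si} obtained the lower bound $n/(2-\frac1q)$ in the unit sphere. Later, Li--Li \cite{LL} and Chen--Xu \cite{CX} found the bound $\frac{2n}3$, which does not depend on $q$. For $n\geqslant3$ this constant was recently improved by Li--Zhao \cite{LZ} and Xu--Zhao \cite{XZ}, and the sharp gap in spheres is the subject of Ge--Jia--Li \cite{GJL}. For pinching conditions that involve the normal curvature, see \cite{GLZ,Lu}.

Now let the ambient space be $\CP^m$, with holomorphic sectional curvature $4$. Gaps of order $n$ are classical for complex submanifolds \cite{Og} and for totally real ones \cite{CO}. For real hypersurfaces, Lawson \cite{La} proved the following theorem in 1970.

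\begin{thmA}\label{lawson}
Let $M^n$ be a closed minimal hypersurface in $\CP^{\frac{n+1}2}$ with $|h|^2\leqslant n-1$. Then $|h|^2\equiv n-1$, and $M$ is the Hopf quotient of a minimal Clifford hypersurface.
\end{thmA}

Lawson's method is to lift $M$ to the sphere, which adds up to $2q$ to $|h|^2$. Combined with \cite{LL}, it gives the gap $\frac23(n+1)-2q$, and this is void for $q\geqslant\frac{n+1}3$. The convergence theorems for the mean curvature flow due to Pipoli--Sinestrari \cite{PS} and Lei--Xu \cite{LX} also apply to minimal submanifolds. The theorem of \cite{LX} gives the gap $2-\frac3n$ for $2\leqslant q<n-4$. For $q\geqslant n-4$ its pinching function vanishes at $H=0$, and it gives nothing.

Thus Theorem \ref{lawson} leaves a basic question open: does a gap of order $n$ hold for all minimal submanifolds of $\CP^m$? We know of no earlier result that gives a positive gap in every codimension. We answer the question affirmatively. Let $A_\alpha$ be the shape operators in an orthonormal normal frame, and put
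\[
\rho=\Big(\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2\Big)^{1/2}.
\]
The DDVV inequality \cite{GT,Lu} states that $\rho\leqslant|h|^2$.

\begin{theorem}\label{main}
For each $\ve\in(0,1)$ there is an integer $n_0(\ve)$ with the following property. Let $M^n$, $n\geqslant n_0(\ve)$, be a complete minimal submanifold of arbitrary codimension in $\CP^m$. If
\begin{equation}\label{pinch}
|h|^2+\tfrac12\rho\leqslant(1-\ve)n,
\end{equation}
then $M$ is totally geodesic. In particular, this conclusion holds if $|h|^2\leqslant\frac23(1-\ve)n$.
\end{theorem}

\begin{theorem}\label{alln}
There is an absolute constant $c>0$ such that, for all $n\geqslant3$ and all $m$, every complete minimal submanifold $M^n$ of $\CP^m$ with $|h|^2\leqslant cn$ is totally geodesic. Hence it covers a standard $\RP^n$ or $\CP^{n/2}$.
\end{theorem}

\begin{remark}
The minimal Clifford hypersurfaces of $\RP^{n+1}\subset\CP^{n+1}$ have $|h|^2=n$ and $\rho=0$. So $1-\ve$ cannot be replaced by $1$ in \eqref{pinch}, and the order $n$ in Theorem \ref{alln} is optimal. Theorem \ref{alln} is false for $n=2$; see the Appendix. For $|h|^2$ alone we do not determine the best asymptotic constant, which lies in $[\frac23,1]$. We have not computed $n_0(\ve)$ or $c$.
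\end{remark}

Our starting point is the idea of Lei and Xu \cite{LX} that the ambient term in the Codazzi equation is useful. It forces a lower bound for $|\nabla h|^2$, which can be spent against the terms produced by the complex structure. This settles the case in which $M$ is close to complex on most of its volume.

In the other case there remains a term as large as $2n|h|^2$, which is isolated in \cite[Lemma 3.7]{LX} by projecting onto a tensor of pure trace type. This term reflects a real obstacle: there are minimal submanifolds of every dimension $n\geqslant3$, with one singular point, on which $|h|^2$ has mean value $4$ (see the Appendix). We deal with it by using the Codazzi defect a second time. We show that the K\"ahler form has a bounded primitive $\theta$ on $M$, and we add to $h$ the tensor of pure trace type built from $\theta$. This cancels the defect, and a Bochner argument then shows that the corrected tensor vanishes.

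\section{Notations and formulas}

Throughout, $M^n$ is connected and minimally immersed in $\CP^m$, $\{e_i\}$ is a local orthonormal tangent frame, and repeated indices are summed. Norms of tensors are full Hilbert--Schmidt norms. We write $S=|h|^2$. The ambient curvature is
\[
\bar R(X,Y)Z=\la Y,Z\ra X-\la X,Z\ra Y+\la JY,Z\ra JX-\la JX,Z\ra JY-2\la JX,Y\ra JZ.
\]
For $X$ tangent and $\xi$ normal, we split into tangent and normal parts:
\[
JX=\varphi X+FX,\qquad J\xi=-F^*\xi+f\xi.
\]
The maps $\varphi,F,f$ have operator norm at most $1$, and
\[
\varphi^2=F^*F-I,\qquad fF=-F\varphi.
\]
The form $\omega(X,Y)=\la\varphi X,Y\ra$ is closed. We put
\[
\varphi_{ij}=\omega(e_i,e_j),\quad F_i=Fe_i,\quad G=F\varphi,\quad G_i=Ge_i,\quad u=|\varphi|^2.
\]
Then $|F|^2=n-u$ and $|G|^2=u-|\varphi^2|^2\leqslant u(n-u)/n$. Since $J$ is parallel,
\begin{equation}\label{dJ}
(\nabla_X\varphi)Y=A_{FY}X-F^*h(X,Y),\qquad(\nabla_XF)Y=fh(X,Y)-h(X,\varphi Y).
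\end{equation}
The Codazzi and Gauss equations read
\begin{gather}
\nabla_kh_{ij}-\nabla_ih_{kj}=K_{kij}:=\varphi_{ij}F_k-\varphi_{kj}F_i-2\varphi_{ki}F_j,\label{cod}\\
\begin{split}
R_{ijkl}={}&\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\varphi_{ik}\varphi_{jl}-\varphi_{il}\varphi_{jk}+2\varphi_{ij}\varphi_{kl}\\
&+\la h_{ik},h_{jl}\ra-\la h_{il},h_{jk}\ra.
\end{split}\label{gauss}
\end{gather}
As the $A_\alpha$ are traceless, \eqref{gauss} gives
\begin{equation}\label{ric}
\Ric=(n-1)I+3\varphi^*\varphi-\textstyle\sum_\alpha A_\alpha^2\geqslant(n-1)(1-S/n)I.
\end{equation}

For a symmetric normal-valued tensor $\beta$, let $v(\beta)_i=\la\beta_{ij},F_j\ra$. We set
\[
v=v(h),\qquad P_{ijk}=\la h_{ij},F_k\ra,\qquad P'=P_{ijk}P_{ikj}.
\]
Equations \eqref{dJ} and \eqref{cod} yield $\nabla_i\varphi_{jk}=P_{ikj}-P_{ijk}$, and
\begin{equation}\label{divs}
\begin{gathered}
\dv h=3G,\qquad\dv F=0,\qquad\nabla_i\varphi_{ij}=v_j,\\
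|\nabla F|\leqslant2\sqrt S,\qquad|\nabla u|\leqslant4\sqrt S\,|G|.
\end{gathered}
\end{equation}

The first lemma is the minimal case of the gradient estimate in the proof of \cite[Lemma 2.1]{LX}.

\begin{lemma}\label{defect}
We have $|\nabla h|^2\geqslant2|F|^2u$.
\end{lemma}

\begin{proof}
If $T_{kij}$ is symmetric in $i,j$, then $|T_{kij}+T_{ijk}+T_{jki}|^2\geqslant0$ gives
\begin{equation}\label{half}
\la T_{kij},T_{ikj}\ra\geqslant-\tfrac12|T|^2.
\end{equation}
Hence $|K|^2\leqslant3|\nabla h|^2$. Expanding \eqref{cod}, we get $|K|^2=6|F|^2u+6|G|^2$.
\end{proof}

For a symmetric $2$-tensor $\beta$, real or normal-valued, put
\[
Q(\beta)=\la(\nabla_k\nabla_i-\nabla_i\nabla_k)\beta_{kj},\beta_{ij}\ra.
\]
If $M$ is closed, integration by parts gives
\begin{equation}\label{boch}
\int\la\nabla_k\beta_{ij},\nabla_i\beta_{kj}\ra=\int|\dv\beta|^2-\int Q(\beta).
\end{equation}

\begin{lemma}\label{weitz}
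\begin{enumerate}[\upshape(i)]
\item If $\beta$ is real-valued, then $Q(\beta)\geqslant(n-S)|\beta|^2-(\tr\beta)^2$.
\item If $\beta$ is normal-valued, then
\[
Q(\beta)\geqslant(n-3-S-\tfrac12\rho)|\beta|^2-|\tr\beta|^2-|v(\beta)|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Ricci identity and \eqref{gauss},
\begin{equation}\label{Qt}
Q(\beta)=n|\beta|^2-(\tr\beta)^2+\tfrac32|[\varphi,\beta]|^2-\sum_\alpha\Big(\la A_\alpha,\beta\ra^2+\tfrac12|[A_\alpha,\beta]|^2\Big).
\end{equation}
Diagonalizing a symmetric matrix $A$ and using $(\kappa_i-\kappa_j)^2\leqslant2|A|^2$ for its eigenvalues, we find
\begin{equation}\label{pair}
\la A,\beta\ra^2+\tfrac12|[A,\beta]|^2\leqslant|A|^2|\beta|^2.
\end{equation}

(ii) Here $Q(\beta)$ is the sum of the expressions \eqref{Qt} for the components $\beta^\alpha$ and of the term $\la R^\perp(e_k,e_i)\beta_{kj},\beta_{ij}\ra$. By the Ricci equation, this term equals
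\begin{equation}\label{Qn}
\begin{split}
&\la\beta_{kj},F_i\ra\la\beta_{ij},F_k\ra-|v(\beta)|^2-2\varphi_{ki}\la f\beta_{kj},\beta_{ij}\ra\\
&\qquad-\tfrac12\sum_{\alpha,\gamma}\la[A_\alpha,A_\gamma],[\beta^\alpha,\beta^\gamma]\ra.
\end{split}
\end{equation}
The first and third terms are at least $-|\beta|^2$ and $-2|\beta|^2$. The DDVV inequality \cite{GT,Lu} says that $\sum|[\beta^\alpha,\beta^\gamma]|^2\leqslant|\beta|^4$ for any family of real symmetric matrices. So the last term is at least $-\frac12\rho|\beta|^2$.
\end{proof}

\begin{lemma}\label{simons}
Let $p\leqslant\min\{1,|F|\}$ be the operator norm of $F$. Then $|v|\leqslant|F|\sqrt S$, and
\begin{enumerate}[\upshape(i)]
\item $\frac12\Delta S\geqslant|\nabla h|^2-2|F|^2S+\big(n-\frac43-\frac{17}3p^2-S-\frac12\rho\big)S$,
\item $\frac12\Delta S\geqslant\big(n-\frac43-\frac32S\big)S-(4n+2)|\nabla\varphi|^2$.
\end{enumerate}
\end{lemma}

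\begin{proof}
By \eqref{cod}, we have
\[
\Delta h_{ij}=3\nabla_iG_j+\nabla_kK_{kij}+(\nabla_k\nabla_i-\nabla_i\nabla_k)h_{kj}.
\]
Put $E_{ij}=h(\varphi e_i,e_j)+h(e_i,\varphi e_j)$ and $R_1=\sum\la A_\alpha,A_\beta\ra^2+\rho^2$. From \eqref{dJ}, \eqref{Qt} and \eqref{Qn},
\begin{align*}
\la3\nabla_iG_j+\nabla_kK_{kij},h_{ij}\ra&=3P'-3|P|^2-3|v|^2+\tfrac32|E|^2-3\la E,fh\ra,\\
Q(h)&=nS-R_1+P'-|v|^2+\tfrac32|E|^2-\la E,fh\ra.
\end{align*}
Their sum gives Simons' identity; compare \cite[Lemma 2.2]{LX}. As in \cite[Lemma 3.4]{LX}, we use
\[
3|E|^2-4\la E,fh\ra\geqslant-\tfrac43|fh|^2=-\tfrac43(S-|P|^2).
\]
By \eqref{pair}, $R_1\leqslant S^2+\frac12\rho^2\leqslant(S+\frac12\rho)S$. Therefore
\begin{equation}\label{sim}
\tfrac12\Delta S\geqslant|\nabla h|^2+(n-\tfrac43-S-\tfrac12\rho)S-4|v|^2+4P'-\tfrac53|P|^2.
\end{equation}
Since $|\nabla\varphi|^2=2|P|^2-2P'$ and $|v|^2\leqslant n|\nabla\varphi|^2$, this proves (ii).

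Choose frames with $F_i=p_i\nu_i$, where $p_i\geqslant0$ and the $\nu_i$ with $p_i>0$ are orthonormal. Write $h^i=\la h,\nu_i\ra$ if $p_i>0$, and $h^i=0$ otherwise. For each fixed $k$,
\[
v_k^2\leqslant\Big(p_k^2+\tfrac12\sum_{i\neq k}p_i^2\Big)\Big((h^k_{kk})^2+2\sum_{i\neq k}(h^i_{ik})^2\Big).
\]
Summing over $k$ gives $|v|^2\leqslant\frac12(|F|^2+p^2)S$. Also $P'\geqslant-\frac12|P|^2$ by \eqref{half}, and $|P|^2\leqslant p^2S$. Inserting these bounds in \eqref{sim} proves (i).
\end{proof}

\begin{remark}
Since $u\geqslant n-q$, Lemmas \ref{defect} and \ref{simons}(i) already give an explicit result for $q<n$. A closed minimal submanifold with $S\leqslant n-q$ and $S+\frac12\rho<n-7$ is totally geodesic.
\end{remark}

\section{A primitive of the K\"ahler form}

In Sections 3--5 we fix $\ve$, assume \eqref{pinch}, and suppose that $M$ is not totally geodesic. The letter $C$ denotes constants that depend only on $\ve$. We take $n$ larger than any such constant whenever this is needed.

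By \eqref{ric}, $\Ric\geqslant\kappa:=\ve(n-1)$. Passing to the universal cover, we may assume that $M$ is closed and simply connected. Integrals are taken with respect to the volume measure $\mu$, normalized to have mass $1$, and $\|\cdot\|$ is the $L^2$ norm.

Let $s=u/n$ and $\bar s=\int s$, and put
\[
\Omega=\{|s-\bar s|>\ve/8\}.
\]
The next lemma says that $\Omega$ is negligible in Bochner formulas.

\begin{lemma}\label{conc}
Every smooth tensor $\Phi$ on $M$ satisfies
\[
n\int_\Omega|\Phi|^2\leqslant\frac C{\log n}\big(\|\nabla\Phi\|^2+n\|\Phi\|^2\big).
\]
\end{lemma}

\begin{proof}
Since $\Ric\geqslant\kappa$, the Poincar\'e and logarithmic Sobolev inequalities hold \cite{BGL}. For Lipschitz functions $\phi$ they read
\[
\int\Big(\phi-\int\phi\Big)^2\leqslant\frac1\kappa\|\nabla\phi\|^2,\qquad\int\phi^2\log\phi^2\leqslant\frac2\kappa\|\nabla\phi\|^2\quad\text{if }\|\phi\|=1.
\]
By \eqref{divs} and $|G|^2\leqslant n/4$, we have $|\nabla s|\leqslant2$. So the first inequality gives $\mu(\Omega)\leqslant C/n$.

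Normalize $\|\Phi\|=1$ and let $\phi=|\Phi|$. Integrate Young's inequality $ab\leqslant a\log a-a+e^b$ with $a=\phi^2$ and $b=(\log n)\mathbf 1_\Omega$. We obtain
\[
\log n\int_\Omega\phi^2\leqslant\frac2\kappa\|\nabla\Phi\|^2+n\mu(\Omega),
\]
which is the claim.
\end{proof}

\begin{lemma}\label{notcomplex}
We have $|F|^2\geqslant\ve n/4$ on $M\setminus\Omega$.
\end{lemma}

\begin{proof}
It suffices to show that $\bar s<1-\frac{3\ve}8$. If not, then $u\geqslant(1-\frac\ve2)n$ on $M\setminus\Omega$, and hence $(1-\frac\ve2)u\geqslant S$ there. By Lemma \ref{defect},
\[
|\nabla h|^2-2|F|^2S\geqslant\tfrac\ve2|\nabla h|^2\quad\text{on }M\setminus\Omega.
\]
Integrating Lemma \ref{simons}(i), we get
\[
0\geqslant\tfrac\ve2\|\nabla h\|^2+(\ve n-7)\|h\|^2-2n\int_\Omega|h|^2.
\]
Lemma \ref{conc} now gives $h=0$, contrary to our assumption.
\end{proof}

We identify $1$-forms with vector fields.

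\begin{proposition}\label{prim}
There is a $1$-form $\theta$ on $M$ such that
\[
\nabla_i\theta_j-\nabla_j\theta_i=2\varphi_{ij},\qquad\dv\theta=0,\qquad|\theta|\leqslant C.
\]
\end{proposition}

\begin{proof}
We first show that $H^2(M;\mathbb R)=0$. A harmonic $2$-form $\psi$ satisfies $\|\nabla\psi\|^2+2\int W(\psi)=0$, where
\[
W(\psi)=\Ric_{ik}\psi_{ij}\psi_{kj}-\tfrac12R_{ijkl}\psi_{ij}\psi_{kl}.
\]
Regard $\psi$ as a skew matrix, and define
\[
T_1\psi=\la\varphi,\psi\ra,\qquad T_2\psi=\tfrac1{\sqrt2}(A_\alpha\psi+\psi A_\alpha)_\alpha.
\]
By \eqref{gauss} and $\varphi_{ik}\varphi_{jl}\psi_{ij}\psi_{kl}\leqslant|\varphi\psi|^2$, we have
\[
W(\psi)\geqslant(n-2)|\psi|^2-|T_1\psi|^2-|T_2\psi|^2.
\]

The squared operator norm of $T_1$ is $u$. That of $T_2$ is at most $S$, because the eigenvalues of $A_\alpha$ satisfy $(\kappa_i+\kappa_j)^2\leqslant2|A_\alpha|^2$ for $i\neq j$. Moreover, $T_2T_1^*$ has norm $|T_2\varphi|\leqslant\sqrt{2S}$. Writing $TT^*$ in blocks for $T=(T_1,T_2)$, we obtain
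\[
W(\psi)\geqslant\big(n-2-\max\{u,S\}-\sqrt{2S}\big)|\psi|^2\geqslant\big(\tfrac{\ve n}8-n\mathbf 1_\Omega\big)|\psi|^2.
\]
The last step uses Lemma \ref{notcomplex}. By Lemma \ref{conc}, $\psi=0$.

Hence $2\omega$ has a coclosed primitive $\theta$. By \eqref{divs}, it satisfies $\Delta\theta=\Ric(\theta)+2v$, where $\Delta=\nabla_i\nabla_i$. At a maximum point of $|\theta|$ we get
\[
\kappa|\theta|^2\leqslant2|v||\theta|\leqslant2n|\theta|.\qedhere
\]
\end{proof}

\section{Cancelling the Codazzi defect}

Given a primitive $\theta$ of $2\omega$, we define
\begin{align*}
\Gamma(X,Y)&=\theta(X)\varphi Y+\theta(Y)\varphi X,\\
B(X,Y)&=h(X,Y)+\theta(X)FY+\theta(Y)FX,\\
\sigma(X,Y)&=(\nabla_X\theta)(Y)-\omega(X,Y)-\theta(\Gamma(X,Y)).
\end{align*}
All three tensors are symmetric. We also put
\[
\zeta_k=h(e_k,\theta)+\theta_kF\theta-F_k.
\]

\begin{lemma}\label{codB}
The following two tensors are symmetric in $k$ and $i$:
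\begin{gather}
\nabla_kB_{ij}+\sigma_{ij}F_k+\theta_kfB_{ij}-B(e_i,\Gamma_{kj}),\label{cB}\\
\nabla_k\sigma_{ij}+\la\zeta_k,B_{ij}\ra-\theta(\varphi e_k)\sigma_{ij}-\sigma(e_i,\Gamma_{kj}).\label{cs}
\end{gather}
\end{lemma}

\begin{proof}
Let $x$ be a local lift of the immersion to $\mathbb S^{2m+1}\subset\mathbb C^{m+1}$, and let $V=ix$. The form $\la dx,V\ra$ is a primitive of $2\omega$. After multiplying $x$ by a local phase, we may assume that it equals $\theta$.

Identify $T\CP^m$ along $M$ with $\{x,V\}^\perp$, so that $J=i$. Let $\partial$ denote the flat derivative. For a section $Y$ of this bundle,
\begin{gather*}
\partial_Xx=X+\theta(X)V,\qquad\partial_XV=JX-\theta(X)x,\\
\partial_XY=\bar\nabla_XY+\theta(X)JY-\la X,Y\ra x-\la JX,Y\ra V.
\end{gather*}
Let $\nabla'=\nabla+\Gamma$, which is a torsion-free connection. For tangent fields $X,Y$ it follows that
\begin{equation}\label{hess}
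\partial_X\partial_Yx=dx(\nabla'_XY)+B(X,Y)+\sigma(X,Y)V\mod\mathbb Rx.
\end{equation}

Let $\Pi$ be the projection onto $NM\oplus\mathbb RV$ along $\mathbb Rx\oplus dx(TM)$. Then $\Pi Y=-\theta(Y)V$ for tangent $Y$. So the connection $D=\Pi\circ\partial$ on $NM\oplus\mathbb RV$ is given by
\[
D_k\xi=\nabla_k\xi+\theta_kf\xi+\la\zeta_k,\xi\ra V,\qquad D_kV=F_k-\theta(\varphi e_k)V.
\]
Differentiate \eqref{hess}, apply $\Pi$, and use the symmetry of third derivatives. We find that the covariant derivative of $B+\sigma V$ with respect to $D$ and $\nabla'$ is totally symmetric. Its two components are \eqref{cB} and \eqref{cs}, apart from the terms $-B(\Gamma_{ki},e_j)$ and $-\sigma(\Gamma_{ki},e_j)$, which are themselves symmetric in $k,i$.
\end{proof}

From now on $\theta$ is the form of Proposition \ref{prim}. Then
\[
\tr B=2F\theta,\qquad\tr\sigma=0.
\]
We write $O(t)$ for a tensor whose norm is at most $Ct$.

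\begin{lemma}\label{pw}
We have
\begin{enumerate}[\upshape(i)]
\item $\nabla_iB_{kj}=\nabla_kB_{ij}+\sigma_{ij}F_k-\sigma_{kj}F_i+O(|B|)$,
\item $\dv B=2\nabla(F\theta)+O(|B|+|\sigma|+|F\theta|)$,
\item $\nabla_k\sigma_{ij}-\nabla_i\sigma_{kj}$ and $\dv\sigma$ are $O(\sqrt n|B|+\sqrt n|F\theta|+|\sigma|)$,
\item $\nabla_X(F\theta)=(1+|\theta|^2)GX+\theta(X)G\theta+O(|B|+|\sigma|+|F\theta|)$,
\item $(\nabla_XG)Y=\la F\theta,FY\ra FX-\la FX,FY\ra F\theta+O(|B|+|G|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $|\zeta|\leqslant C\sqrt n$. For a symmetric tensor $\beta$, the tensor $\beta(e_i,\Gamma_{kj})$ has norm at most $2|\theta||\beta|$, and
\[
\beta(e_i,\Gamma_{kk})=2\beta(e_i,\varphi\theta),\qquad\beta(e_k,\Gamma_{ik})=\beta(\theta,\varphi e_i).
\]
So (i)--(iii) follow from Lemma \ref{codB} and its traces over $j=k$.

For (iv), the definition of $\sigma$ gives
\begin{equation}\label{dtheta}
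\nabla_X\theta=\sigma X+\varphi X-\theta(X)\varphi\theta+\theta(\varphi X)\theta.
\end{equation}
Write $h=B-h_0$, where $h_0(X,Y)=\theta(X)FY+\theta(Y)FX$. By \eqref{dJ} and $fF=-G$,
\[
(\nabla_XF)\theta=fB(X,\theta)-B(X,\varphi\theta)+2\theta(X)G\theta+|\theta|^2GX.
\]
Adding $F\nabla_X\theta$ proves (iv).

For (v), \eqref{dJ} gives $\nabla G=\mathcal L(h)$, where
\[
\mathcal L(\beta)(X,Y)=f\beta(X,\varphi Y)-\beta(X,\varphi^2Y)+\la\beta(X,e_l),FY\ra F_l-FF^*\beta(X,Y).
\]
Each of the four terms has norm at most $|\beta|$, so $|\mathcal L(B)|\leqslant4|B|$. Using $\varphi^2=F^*F-I$ and $FF^*F=F+G\varphi$, we compute
\begin{align*}
\mathcal L(h_0)(X,Y)={}&\la FX,FY\ra F\theta-\la F\theta,FY\ra FX\\
&-2\theta(X)G\varphi Y-\theta(\varphi Y)GX-\theta(Y)G\varphi X.
\end{align*}
The second line is $O(|G|)$, and (v) follows.
\end{proof}

\section{Integral estimates}

We now bound all the error terms by $\|B\|$.

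\begin{lemma}\label{est1}
We have $\|G\|+\sqrt n\|F\theta\|\leqslant C(\|B\|+\|\sigma\|)$.
\end{lemma}

\begin{proof}
Put
\[
a=\sqrt n\|F\theta\|,\qquad g=\|G\|,\qquad t=\|B\|+\|\sigma\|.
\]
By Lemma \ref{pw}(iv), $\|\nabla(F\theta)\|\leqslant C(g+t+a/\sqrt n)$. Lemmas \ref{conc} and \ref{notcomplex} then give
\[
\int|F|^2|F\theta|^2\geqslant\frac\ve4\Big(a^2-n\int_\Omega|F\theta|^2\Big)\geqslant\frac\ve8a^2-C(g+t)^2.
\]
Taking the trace of Lemma \ref{pw}(v), we have
\[
-\la\dv G,F\theta\ra\geqslant(|F|^2-1)|F\theta|^2-C\sqrt n(|B|+|G|)|F\theta|.
\]
The integral of the left-hand side is $\int\la G,\nabla(F\theta)\ra\leqslant Cg(g+t+a/\sqrt n)$. Hence $a^2\leqslant C(g+t)^2+Ca(g+t)$, and so
\begin{equation}\label{ag}
a\leqslant C(g+t).
\end{equation}

Next we pair $\dv B$ with $G$. Since $\theta_i\la G\theta,G_i\ra=|G\theta|^2\geqslant0$, parts (ii) and (iv) of Lemma \ref{pw} give
\[
\int\la\dv B,G\ra\geqslant2g^2-Cg(t+a/\sqrt n).
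\]
On the other hand, part (v) gives
\[
\int\la\dv B,G\ra=-\int\la B_{ij},\nabla_iG_j\ra\leqslant Ct(a+t+g).
\]
Together with \eqref{ag}, this yields
\[
g^2\leqslant Ct(g+t)+Cg(g+t)/\sqrt n.
\]
For large $n$ we conclude that $g\leqslant Ct$, and then $a\leqslant Ct$.
\end{proof}

\begin{lemma}\label{est2}
We have
\begin{gather*}
\|\sigma\|+\sqrt n\|F\theta\|+\|\dv B\|\leqslant C\|B\|,\\
\|\nabla\sigma\|+\|\dv\sigma\|\leqslant C\sqrt n\|B\|.
\end{gather*}
\end{lemma}

\begin{proof}
Apply \eqref{boch} to the traceless tensor $\sigma$. By Lemmas \ref{weitz}(i), \ref{pw}(iii) and \ref{est1},
\begin{align*}
\|\nabla\sigma\|^2+\ve n\|\sigma\|^2&\leqslant\tfrac12\|\nabla_k\sigma_{ij}-\nabla_i\sigma_{kj}\|^2+\|\dv\sigma\|^2\\
&\leqslant Cn\|B\|^2+C\|\sigma\|^2.
\end{align*}
For large $n$ this bounds $\sigma$ and $\nabla\sigma$ as stated. The other bounds follow from Lemmas \ref{pw} and \ref{est1}.
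\end{proof}

Pointwise, $|v(B)|$ can be as large as a multiple of $\sqrt n|B|$, which is the difficulty described in the Introduction. In $L^2$ the factor $\sqrt n$ disappears.

\begin{lemma}\label{est3}
We have $\|v(B)\|\leqslant C\|B\|$.
\end{lemma}

\begin{proof}
Let $w=v(B)$. Then
\[
\nabla_kw_i=\la\nabla_kB_{ij},F_j\ra+\la B_{ij},\nabla_kF_j\ra.
\]
By \eqref{divs}, the last term and its trace have norm at most $2\sqrt n|B|$. So Lemma \ref{pw}(i) gives
\[
\nabla_kw_i-\nabla_iw_k=O(|\sigma|+\sqrt n|B|),\qquad|\dv w|\leqslant\sqrt n(|\dv B|+2|B|).
\]
By the Bochner formula for $1$-forms and Lemma \ref{est2},
\[
\kappa\|w\|^2\leqslant\tfrac12\|\nabla_kw_i-\nabla_iw_k\|^2+\|\dv w\|^2\leqslant Cn\|B\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply \eqref{boch} to $B$. By Lemma \ref{pw}(i) and Young's inequality,
\[
\la\nabla_kB_{ij},\nabla_iB_{kj}\ra\geqslant\sigma_{ij}\la\nabla_kB_{ij},F_k\ra-\sigma_{kj}\la\nabla_kB_{ij},F_i\ra-C|B|^2.
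\]
We integrate the first two terms on the right by parts. Since $\dv F=0$,
\[
\Big|\int\sigma_{ij}\la\nabla_kB_{ij},F_k\ra\Big|=\Big|\int\nabla_k\sigma_{ij}\la B_{ij},F_k\ra\Big|\leqslant\|\nabla\sigma\|\|B\|.
\]
For the second term,
\[
\Big|\int\sigma_{kj}\la\nabla_kB_{ij},F_i\ra\Big|\leqslant\|\dv\sigma\|\|v(B)\|+2\sqrt n\|\sigma\|\|B\|.
\]
By Lemmas \ref{est2} and \ref{est3}, both are at most $C\sqrt n\|B\|^2$. Also $\|\dv B\|\leqslant C\|B\|$. Hence \eqref{boch} gives
\[
\int Q(B)\leqslant C\sqrt n\|B\|^2.
\]
On the other hand, Lemma \ref{weitz}(ii) and \eqref{pinch} give
\[
\int Q(B)\geqslant(\ve n-3)\|B\|^2-4\|F\theta\|^2-\|v(B)\|^2\geqslant(\ve n-C)\|B\|^2.
\]
Therefore $B=0$ when $n$ is large. By Lemma \ref{est2}, also $\sigma=0$ and $F\theta=0$.

At a maximum point of $|\theta|$, equation \eqref{dtheta} now gives
\[
0=\la\nabla_X\theta,\theta\ra=(1+|\theta|^2)\theta(\varphi X)\quad\text{for all }X.
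\]
So $\varphi\theta=0$ there, and $J\theta=\varphi\theta+F\theta=0$. Thus $\theta\equiv0$ and $h=B=0$. This contradicts the assumption that $M$ is not totally geodesic. The last statement of the theorem follows from $\rho\leqslant|h|^2$.
\end{proof}

\section{Low dimensions}

It remains to obtain a gap that is uniform in $m$ for each fixed $n$. We use three known facts.
\begin{enumerate}[\upshape(a)]
\item Given $n$ and $L>1$, there is $\delta>0$ with the following property. Every closed simply connected $n$-manifold with sectional curvature in $[1-\delta,1+\delta]$ is $L$-bi-Lipschitz diffeomorphic to the unit sphere. This follows from the injectivity radius estimate and Cheeger--Gromov compactness; see \cite[Chapters 11 and 12]{Pe}.
\item Under an $L$-bi-Lipschitz change of metric, the $j$-th eigenvalue of the Hodge Laplacian $\Delta_H$ on exact $2$-forms changes by a factor that tends to $1$ as $L\to1$, uniformly in $j$ \cite{Do}.
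\item On the unit sphere $\mathbb S^n$, $n\geqslant3$, these eigenvalues are $(k+1)(k+n-2)$ for $k\geqslant1$ \cite{IT}.
\end{enumerate}

\begin{proposition}\label{low}
For each $n\geqslant3$ there is $\eta_n>0$, independent of $m$, such that every complete minimal submanifold $M^n$ of $\CP^m$ with $S\leqslant\eta_n$ is totally geodesic.
\end{proposition}

\begin{proof}
In this proof, constants depend only on $n$. Suppose that $S\leqslant\eta$ with $\eta$ small, and that $S\not\equiv0$. By \eqref{ric} we may assume that $M$ is closed and simply connected, with diameter at most $2\pi$.

Lemmas \ref{defect} and \ref{simons}(i), with $p^2\leqslant|F|^2$, give
\[
\tfrac12\Delta S\geqslant2|F|^2(u-4S)+(n-\tfrac43-\tfrac32S)S.
\]
Hence $u<4\eta$ at a maximum point of $S$. By \eqref{divs} and $|G|^2\leqslant u$, the function $\sqrt u$ is $2\sqrt\eta$-Lipschitz. So $u\leqslant C\eta$ on $M$, and by \eqref{gauss} the curvature tensor is within $C\eta$ of that of the unit sphere.

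The first two eigenvalues in (c) are $2n-2$ and $3n$, and $3n\geqslant2n+3$. For small $\eta$, facts (a)--(c) therefore show that $\omega$ is exact, and that $\Delta_H$ has no eigenvalue on exact $2$-forms within distance $\frac12$ of $2n+2$.

By \eqref{divs},
\[
\nabla_iP_{ijk}=3\la G_j,F_k\ra+\la h_{ij},\nabla_iF_k\ra=3\varphi_{jk}+O(u|\varphi|+S).
\]
Consequently
\begin{equation}\label{lapphi}
\Delta\varphi=-6\varphi+O(\eta|\varphi|+\sqrt\eta|h|).
\end{equation}
The Weitzenb\"ock formula reads $\Delta_H\omega=-\Delta\omega+2(n-2)\omega+O(\eta|\omega|)$. Thus
\[
\tfrac12\|\omega\|\leqslant\|\Delta_H\omega-(2n+2)\omega\|\leqslant C\eta\|\omega\|+C\sqrt\eta\|h\|.
\]
It follows that $\|\varphi\|\leqslant C\sqrt\eta\|h\|$. Pairing \eqref{lapphi} with $\varphi$ gives $\|\nabla\varphi\|^2\leqslant C\eta\|h\|^2$. Integrating Lemma \ref{simons}(ii), we get
\[
0\geqslant(n-\tfrac43-C\eta)\|h\|^2,
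\]
which is impossible for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
By Theorem \ref{main} with $\ve=\frac14$, the bound $S\leqslant n/2$ suffices for $n\geqslant n_0(\frac14)$. Let $c$ be the least of $\frac12$ and the numbers $\eta_n/n$ with $3\leqslant n<n_0(\frac14)$. The complete totally geodesic submanifolds of $\CP^m$ are the standard real and complex projective subspaces, so the last statement follows.
\end{proof}

\section{Appendix}

We give the two families of examples mentioned in the Introduction.

\subsection{Singular examples}
Let $k\geqslant1$, $r\geqslant2$ and $n=2k+r-1$, and put
\[
M=\{(z,y)\in\mathbb C^k\oplus\mathbb R^r:\ |z|^2+|y|^2=1,\ y\neq0\}.
\]
The same linear subspaces appear in Wheeler's work on minimal equators of Berger metrics \cite{Wh}. The Hopf map immerses $M$ in $\CP^{k+r-1}$, and the closure of the image adds a copy of $\CP^{k-1}$.

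The inclusion $x$ is a lift, with $\theta=\la dx,(iz,0)\ra$. The induced metric is the round metric minus $\theta\otimes\theta$. Hence $|\theta|^2=|z|^2/|y|^2$, and the volume element is $|y|$ times the round one.

The second derivatives of $x$ lie in $\mathbb Rx\oplus dx(TM)$. Formula \eqref{hess} does not use minimality, so it gives $B=0$. The vector $\theta$ is a multiple of the horizontal part $i(|y|^2z,-|z|^2y)$ of $(iz,0)$. Since $(|y|^2z,-|z|^2y)$ is tangent to $M$ and horizontal, we have $F\theta=0$. Therefore $\tr h=-2F\theta=0$, and $M$ is minimal. As $|F|^2=r-1$,
\[
|h|^2=2|F|^2|\theta|^2=2(r-1)\frac{|z|^2}{|y|^2}.
\]
With respect to the volume element, $|y|^2$ has the beta distribution with parameters $\frac{r+1}2$ and $k$. So the mean value of $|h|^2$ is exactly $4k$. For $k=1$ the singular set is a point, and the mean value is $4$ in every dimension $n\geqslant3$.

\subsection{The case $n=2$}
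Let $\gamma$ be a local holomorphic lift of a smooth conic in $\CP^2$. The map
\[
\phi_\gamma=\big[\gamma'-|\gamma|^{-2}(\gamma'\cdot\bar\gamma)\gamma\big]
\]
is a conformal harmonic map $\mathbb S^2\to\CP^2$. It depends smoothly on the conic and determines it; see \cite{EW}. For the Fermat conic, $\phi_\gamma$ is the double cover of a totally geodesic $\RP^2$. Nearby conics that are not unitarily equivalent to the Fermat conic therefore give minimal immersions that are not totally geodesic, with $\max|h|^2$ arbitrarily small. This agrees with Section 6, since $3n=2n+2$ exactly when $n=2$.

\end{document}
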